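\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\title{Evaluation modules and representations of orthogonal twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
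We give a short proof of the theorems of Guay, Regelskis and Wendlandt which classify the finite-dimensional irreducible representations of the twisted Yangians for the pairs $(\so_N,\so_{N-2}\oplus\so_2)$ and $(\so_{2n+1},\so_{2n})$. In both cases every such representation is obtained from a Yangian module and a member of one explicit family of evaluation modules. The reflection equation for this family is deduced from Liouville's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisted Yangians are coideal subalgebras of Yangians attached to symmetric pairs. The first examples, of types AI and AII, are due to G.~Olshanski \cite{Ol}, and their finite-dimensional irreducible modules were determined by A.~Molev (see \cite[Chapter 4]{Mo}). Type AIII was settled in \cite{MR}. For orthogonal and symplectic Lie algebras, twisted Yangians were defined by N.~Guay and V.~Regelskis \cite{GR}. Together with C.~Wendlandt, they developed a highest weight theory in \cite{GRWI}, and in \cite{GRWII} they obtained the classification for the pairs $(\so_N,\so_{N-2}\oplus\so_2)$ and $(\so_{2n+1},\so_{2n})$. The answer is in terms of polynomials $P_1(u),\dots,P_n(u)$ and a scalar $\al$. For the second pair, $P_2(u)$ must also vanish on a string of points determined by $\al$.

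The purpose of this article is to give a simpler proof of these two results, namely Theorems 6.1 and 6.11 of \cite{GRWII}. They appear below as Theorems \ref{T:q=2} and \ref{T:q=1}.

In \cite{GRWII} the finite-dimensional modules are constructed in three different ways. For the first pair, a one-parameter scalar solution of the reflection equation is verified by a long expansion. For the second pair, the modules with $\al\le N/4$ are located inside Yangian modules by moving roots between $\al$ and $P_1(u)$, and those with $\al>N/4$ are then reached by twisting with an involution. We replace all three constructions by a single one. In both cases the fixed point subalgebra has a summand $\so_{2\ell}$, with $\ell=1$ or $\ell=n$. On the $\so_{2\ell}$-module of highest weight $(a,\pm a,\dots,\pm a)$ we write down a matrix $K(u)$ which is quadratic in $u$. The reflection equation for $K(u)$ is never expanded: the difference of its two sides has no poles, is bounded at infinity and vanishes at $u=0$. The resulting module has $\al=N/4+a$, and for the second pair its polynomial $P_2(u)$ has exactly the required string as its set of roots. Tensoring with Yangian modules then gives all the other modules.

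Several relatives of $K(u)$ are known. For $\ell=1$ it is the solution found in \cite{Mor,AACDFR} and used in \cite[Lemma 5.4]{GRWII}, and evaluation maps for $N=3,4$ are given in \cite[Section 3]{GRWII}. Solutions built from gamma matrices were constructed in \cite{PPV}. A quadratic identity like the one in Lemma \ref{L:quad} governs the evaluation modules of untwisted orthogonal Yangians \cite{IKK}. Proving an identity of Yang--Baxter type by comparing poles is also a familiar device. Our contribution is the uniform formula, its short verification and its use in the classification.

Section \ref{S:prelim} collects the results that we quote. Each of them is also an input to the original proof, and no result of \cite{GRWII} is assumed. Sections \ref{S:low} and \ref{S:nec} establish the necessary conditions. Here we keep the strategy of \cite{GRWII}, which is modelled on Molev's: lower the rank, and compare a module with its twist by an involution. However, we lower the rank by one step only, never compute the normalizing series of this step, and need only the corner entries of the rank one isomorphism. The string condition then follows from a count of degrees. Section \ref{S:ev} constructs the evaluation modules, and Section \ref{S:main} deduces the two theorems.

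\section{Preliminaries}\label{S:prelim}

Let $N=2n$ or $N=2n+1$ be at least $3$, and put $\ka=N/2-1$. Matrices of size $N$ are indexed by $\I_N=\{-n,\dots,n\}$, with $0$ left out for even $N$, and $\I_N^+=\I_N\cap\Z_{\ge0}$. The transposition is $E_{ij}^t=E_{-j,-i}$. Set
\[
P=\sum_{i,j}E_{ij}\ot E_{ji},\qquad Q=\sum_{i,j}E_{ij}\ot E_{-i,-j},\qquad R(u)=I-\frac Pu+\frac Q{u-\ka}.
\]
Then $PQ=QP=Q$ and $R(u)R(-u)=(1-u^{-2})I$. For $1\le i\le n$ we define constants by
\[
\theta_1=\tfrac N2,\quad \theta_i=n-i+2\ \ (i\ge2),\qquad m_1=\tfrac12\ \text{ if $N$ is odd},\quad m_i=1\ \text{ in all other cases}.
\]

\subsection{Orthogonal Yangians}

The extended Yangian $X(\so_N)$ is generated by the coefficients of a matrix $T(u)=(t_{ij}(u))=I+O(u^{-1})$, subject to $R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$. Its coproduct is $T(u)\mapsto T(u)\ot T(u)$. We write $L(\la)$ for the irreducible module generated by a vector which is killed by $t_{ij}(u)$ for $i<j$ and on which $t_{ii}(u)$ acts by $\la_i(u)$. Put $(i',i'')=(i-1,i)$, except that $(1',1'')=(-1,2)$ when $N$ is even.

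\begin{thrm}[{\cite[Proposition 5.14, Theorem 5.16, Corollary 5.19]{AMR}}]\label{T:AMR}
For any monic polynomials $Q_1(u),\dots,Q_n(u)$ there is a finite-dimensional module $L(\la)$ such that
\[
\frac{\la_{i'}(u)}{\la_{i''}(u)}=\frac{Q_i(u+m_i)}{Q_i(u)}\quad(1\le i\le n),\qquad
\frac{\la_{-i}(u)}{\la_{-i-1}(u)}=\frac{\la_{i+1}(u-\ka+n-i)}{\la_i(u-\ka+n-i)}\quad(i\in\I_N^+,\ i<n).
\]
\end{thrm}

Substituting the first set of relations into the second gives
\begin{equation}\label{AMR2}
\frac{\la_{-i'}(u)}{\la_{-i''}(u)}=\frac{Q_i(u-\ka+\theta_i-m_i)}{Q_i(u-\ka+\theta_i)}\qquad(1\le i\le n).
\end{equation}

\subsection{Twisted Yangians and their highest weight modules}

The pair $(\so_N,\so_{N-q}\oplus\so_q)$, for $q=0,1,2$, is described by the matrix $\G=(g_{ij})$ given by
\[
\G=I\quad(q=0),\qquad \G=I-2E_{00}\quad(q=1,\ N\text{ odd}),\qquad \G=I-2E_{-n,-n}-2E_{nn}\quad(q=2,\ N\ge5).
\]
Put $d=\frac14\tr\G$ and $\G(u)=(u\G-d)/(u-d)$. For a matrix $A(u)$ with entries in any algebra, write
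\[
\Theta A(u)=A^t(u)-\frac{A(u)}{2u-\ka}+\frac{\tr A(u)}{2u-2\ka}\,I .
\]
By \cite[Theorem 4.2]{GR}, the extended twisted Yangian $X(\so_N,\G)^{tw}$ is generated by the coefficients of a matrix $S(u)=(s_{ij}(u))=\G+O(u^{-1})$, and its defining relations are the reflection equation and the symmetry relation:
\begin{gather}
R(u-v)S_1(u)R(u+v)S_2(v)=S_2(v)R(u+v)S_1(u)R(u-v),\label{RE}\\
\Theta S(u)=p(u)S(\ka-u),\qquad\text{where}\quad p(u)=1-\frac1{2u-\ka}+\frac{\tr\G(u)}{2u-2\ka}.\label{sym}
\end{gather}
The assignment $S(u)\mapsto T(u-\ka/2)\G(u)T^t(\ka/2-u)$ makes it a left coideal subalgebra of $X(\so_N)$, and $S(u)\mapsto\G(u)$ defines its \emph{trivial module}. If $y(u)\in1+u^{-1}\C[[u^{-1}]]$ satisfies $y(\ka-u)=y(u)$, then $S(u)\mapsto y(u)S(u)$ preserves both relations. We refer to twisting a module by such an automorphism as \emph{rescaling}.

A \emph{highest weight vector} of weight $\mu=(\mu_i(u))_{i\in\I_N^+}$, where $\mu_i(u)\in g_{ii}+u^{-1}\C[[u^{-1}]]$, is a nonzero vector which is killed by $s_{ij}(u)$ for $i<j$ and on which $s_{ii}(u)$ acts by $\mu_i(u)$ for $i\in\I_N^+$. We call $\mu$ \emph{admissible} if some module contains such a vector, that is, if the Verma module of highest weight $\mu$ is nonzero. In that case the Verma module has a unique irreducible quotient $V(\mu)$. It is convenient to encode $\mu$ by the series
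\[
\wt\mu_i(u)=(2u-n+i)\mu_i(u)+\sum_{j>i}\mu_j(u)\qquad(i\in\I_N^+).
\]
Unless the contrary is stated, $q$ is $1$ or $2$. Put
\[
\ell=n\ \text{ if } q=1,\qquad \ell=1\ \text{ if } q=2,\qquad k=n-\ell,\qquad \varepsilon=g_{nn},\qquad \wt g(u)=2\varepsilon u\,\frac{N/4-u}{u-d}.
\]
Note that $\ell=\theta_{k+1}-m_{k+1}$, and that the trivial module has $\wt\mu_i(u)=\wt g(u)$ for $i\le k$.

\begin{thrm}[\cite{GRWI}]\label{T:I}
The following statements hold.
\begin{enumerate}
\item[(a)] \textup{(Theorem 4.5.)} For $q=0,1,2$, a finite-dimensional irreducible module has a highest weight vector, which is unique up to a scalar.
\item[(b)] \textup{(Proposition 4.17.)} The weight $\mu$ is admissible if and only if
$\wt\mu_i(u)\wt\mu_i(n-i-u)=\wt\mu_{i+1}(u)\wt\mu_{i+1}(n-i-u)$ for all $i\in\I_N^+\setminus\{n\}$ and, for odd $N$, the series $\wt\mu_0(u)/\wt g(u)$ is invariant under $u\mapsto\ka-u$.
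\item[(c)] \textup{(Proposition 4.10.)} The tensor product of the highest weight vectors of $L(\la)$ and $V(\omega)$ is a highest weight vector. Its weight $\mu$ is given by
$\wt\mu_i(u)=\la_i(u-\ka/2)\la_{-i}(\ka/2-u)\,\wt\omega_i(u)$.
\item[(d)] \textup{(Proposition 4.18.)} If $V(\mu)$ is finite-dimensional, there are monic polynomials $P_i(u)=P_i(\theta_i-u)$ for $2\le i\le n$ and, when $q=2$, a scalar $\al$ with $P_n(\al)\ne0$, such that $\wt\mu_{i-1}(u)/\wt\mu_i(u)=P_i(u+1)/P_i(u)$. For $q=2$ and $i=n$, the right-hand side carries the extra factor $(\al-u)/(\al+u-1)$.
\item[(e)] \textup{(Lemma 4.12, Proposition 4.13.)} Let $N\ge5$, and let $\G'$ be $\G$ with the rows and columns $\pm n$ removed. There is a scalar series $h(u)$ with constant term $1$ such that, for every module $V$, the operators
\[
h(u)\Big(s_{ij}(u+\tfrac12)+\frac{\delta_{ij}}{2u}\,s_{nn}(u+\tfrac12)\Big)\qquad(|i|,|j|<n)
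\]
define an action of $X(\so_{N-2},\G')^{tw}$ on $V_+=\{w\in V: s_{in}(u)w=0\text{ for all } i<n\}$.
\item[(f)] \textup{(Theorems 6.5, 6.6.)} Let $q=0$. If $V(\mu)$ is finite-dimensional, there is a monic polynomial $P_1(u)=P_1(\theta_1-u)$ such that
\[
\frac{\wt\mu_0(u)}{\wt\mu_1(u)}=\frac{P_1(u+\frac12)}{P_1(u)}\quad(N\text{ odd}),\qquad
\frac{\wt\mu_1(\ka-u)}{\wt\mu_2(u)}=\frac{\ka-u}{u}\cdot\frac{P_1(u+1)}{P_1(u)}\quad(N\text{ even}).
\]
\end{enumerate}
\end{thrm}

\subsection{Drinfeld tuples}

We need two elementary facts about polynomials.
\begin{enumerate}
\item[(P1)] Let $\rho(u)$ be a quotient of monic polynomials and let $m\ne0$. Then $\rho(u+m)/\rho(u)=1+m(\deg\rho)u^{-1}+O(u^{-2})$. This ratio determines $\rho$, because a periodic rational function is constant.
\item[(P2)] A monic polynomial invariant under $u\mapsto\theta-u$ is a polynomial in $(u-\theta/2)^2$. Hence it has even degree and can be written as $\pm A(u)A(\theta-u)$ with $A(u)$ monic.
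\end{enumerate}
A tuple $\bP=(P_1(u),\dots,P_n(u))$ of monic polynomials is called \emph{symmetric} if $P_i(u)=P_i(\theta_i-u)$ for all $i$. For a weight $\mu$ and $1\le i\le n$ we put $r_i^\mu(u)=\wt\mu_{i-1}(u)/\wt\mu_i(u)$, except that
\[
r_1^\mu(u)=\frac{\wt g(u)}{\wt g(\ka-u)}\cdot\frac{\wt\mu_1(\ka-u)}{\wt\mu_2(u)}\qquad\text{when $N$ is even.}
\]

\begin{defn}
An admissible weight $\mu$ has \emph{Drinfeld tuple} $(\al,\bP)$ if $\bP$ is symmetric, $P_{k+1}(\al)\ne0$, and
\[
r_i^\mu(u)=\frac{P_i(u+m_i)}{P_i(u)}\left(\frac{\al-u}{\al+u-\ell}\right)^{\delta_{i,k+1}}\qquad(1\le i\le n).
\]
\end{defn}

The next two lemmas are of a standard kind (compare \cite[Lemmas 4.6 and 4.8]{GRWII}).

\begin{lemma}\label{L:unique}
A weight has at most one Drinfeld tuple. If $\mu$ and $\nu$ are admissible and $r_i^\mu=r_i^\nu$ for all $i$, then $V(\nu)$ is a rescaling of $V(\mu)$.
\end{lemma}

\begin{proof}
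Let $(\al,\bP)$ and $(\beta,\bP')$ be two Drinfeld tuples of $\mu$. By (P1), $P_i=P'_i$ for $i\ne k+1$. With $m=m_{k+1}$, the function $\rho=P_{k+1}/P'_{k+1}$ satisfies
\[
\frac{\rho(u+m)}{\rho(u)}=\frac{(u-\beta)(u+\al-\ell)}{(u-\al)(u+\beta-\ell)}.
\]
By (P2) its degree is an even integer $2j$, and we may assume $j\ge0$. Now (P1) gives first $\al-\beta=jm$, and then $\rho(u)=\prod_{s=0}^{j-1}(u-\al+sm)(u-\theta_{k+1}+\al-sm)$. Since $P_{k+1}(\al)\ne0$, we must have $j=0$.

For the second claim, $y(u)=\wt\nu_i(u)/\wt\mu_i(u)$ does not depend on $i$, so $\nu=y\mu$. The equality $y(\ka-u)=y(u)$ follows from $r_1^\mu=r_1^\nu$ when $N$ is even, and from Theorem \ref{T:I}(b) when $N$ is odd.
\end{proof}

\begin{lemma}\label{L:tensor}
For every symmetric tuple $\bP$ there is a finite-dimensional $L(\la)$ such that, for every admissible $\omega$, the weight $\mu$ of Theorem \textup{\ref{T:I}(c)} satisfies $r_i^\mu(u)=r_i^\omega(u)\,P_i(u+m_i)/P_i(u)$ for all $i$.
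\end{lemma}

\begin{proof}
Write $P_i(u)=\pm A_i(u)A_i(\theta_i-u)$ and apply Theorem \ref{T:AMR} with $Q_i(u)=A_i(u+\ka/2)$. Put $\Lambda_i(u)=\la_i(u-\ka/2)\la_{-i}(\ka/2-u)$, so that $\Lambda_1(\ka-u)=\Lambda_{-1}(u)$. By \eqref{AMR2},
\[
\frac{r_i^\mu(u)}{r_i^\omega(u)}=\frac{\Lambda_{i'}(u)}{\Lambda_{i''}(u)}=\frac{A_i(u+m_i)}{A_i(u)}\cdot\frac{A_i(\theta_i-m_i-u)}{A_i(\theta_i-u)}=\frac{P_i(u+m_i)}{P_i(u)}.\qedhere
\]
\end{proof}

Finally, for $a\in\C$ we set
\[
\chi_a(u)=\big(u+a+1-\tfrac N4\big)\big(u+a+\tfrac N4-\ell\big).
\]
When $q=1$, this is $(u-\frac N4+a+1)(u-\frac N4+a+\frac12)$. In that case, for $a\in\frac12\Z$, let
\[
\Pi_a(u)=\prod_{j=0}^{4a-1}\big(u-\tfrac N4+a-\tfrac j2\big),
\]
the product being $1$ for $a\le0$. Then $\Pi_a(n-u)=\Pi_a(u)$, and telescoping gives
\begin{equation}\label{Pi}
\frac{\Pi_a(u+1)}{\Pi_a(u)}=\frac{\chi_a(u)}{\chi_{-|a|}(u)}.
\end{equation}

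\section{The twisted Yangian for the pair \texorpdfstring{$(\so_3,\so_2)$}{(so3,so2)}}\label{S:low}

When $q=1$, exchanging the indices $1$ and $-1$ preserves $R(u)$, $\G$ and the transposition. It therefore defines an involution $\psi$ of $X(\so_N,\G)^{tw}$. If $V(\mu)$ is finite-dimensional, we denote by $\mu^\sharp$ the highest weight of the twisted module $V(\mu)^\psi$.

Now let $N=3$, and let $S^\circ(u)=(s^\circ_{ij}(u))_{i,j=\pm1}$ be the generating matrix of Olshanski's twisted Yangian $Y^+(2)$. Identify $\C^3$ with the symmetric square of $\C^2$ by means of the basis $e_{-1}\ot e_{-1}$, $(e_{-1}\ot e_1+e_1\ot e_{-1})/\sqrt2$, $-e_1\ot e_1$, and put $H=E_{11}-E_{-1,-1}$. By \cite[Proposition 4.3]{GRW}, there is an isomorphism
\[
\varphi:X(\so_3,\G)^{tw}\to Y^+(2),\qquad S(u)\mapsto\frac{I+P}2\,S^\circ_1(2u-1)\Big(I+\frac Q{4u-1}\Big)S_2^\circ(2u)\,H_1H_2,
\]
where $P$ and $Q$ now act on $\C^2\ot\C^2$. If $s^\circ_{ij}(u)$ is given degree $(i-j)/2$, then $\varphi(s_{ij}(u))$ is homogeneous of degree $i-j$. The two corner entries on the diagonal are
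\begin{equation}\label{corner}
\varphi(s_{ii}(u))=s^\circ_{ii}(2u-1)s^\circ_{ii}(2u)+\tfrac1{4u-1}\,s^\circ_{i,-i}(2u-1)s^\circ_{-i,i}(2u)\qquad(i=\pm1).
\end{equation}

\begin{thrm}[{\cite[Theorem 4.4.3, Lemma 4.4.13]{Mo}}]\label{T:Molev}
A finite-dimensional irreducible $Y^+(2)$-module contains a nonzero vector $\xi$ with $s^\circ_{-1,1}(u)\xi=0$ and $s^\circ_{11}(u)\xi=\mu^\circ(u)\xi$. There are a monic polynomial $P^\circ(u)=P^\circ(1-u)$ and a scalar $\gamma$ with $P^\circ(\gamma)\ne0$ such that
\[
\frac{\mu^\circ(-u)}{\mu^\circ(u)}=\frac{2u+1}{2u-1}\cdot\frac{P^\circ(u+1)}{P^\circ(u)}\cdot\frac{u-\gamma}{u+\gamma}.
\]
The module also contains a nonzero vector $\xi^\sharp$ with $s^\circ_{1,-1}(u)\xi^\sharp=0$ and $s^\circ_{-1,-1}(u)\xi^\sharp=\mu^\circ(u)\frac{u-\gamma+1}{u+\gamma}\,\xi^\sharp$.
\end{thrm}

\begin{prop}\label{P:low}
Let $N=3$, and let $V(\mu)$ be finite-dimensional. Then $\mu$ has a Drinfeld tuple $(\al,P_1(u))$, and $\wt\mu_1^\sharp/\wt\mu_1=\chi_{-a}/\chi_a$ with $a=\al-\frac34$.
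\end{prop}

\begin{proof}
Regard $V(\mu)$ as a $Y^+(2)$-module. It is graded by the eigenvalues of the first coefficient of $s^\circ_{11}(u)$, and $\xi$ and $\xi^\sharp$ span its two extreme components. By homogeneity of $\varphi$, they are the highest weight vectors of $V(\mu)$ and $V(\mu)^\psi$. Hence \eqref{corner} gives
\[
\wt\mu_1(u)=2u\,\mu^\circ(2u-1)\mu^\circ(2u),\qquad \frac{\wt\mu^\sharp_1(u)}{\wt\mu_1(u)}=\frac{(2u-\gamma)(2u-\gamma+1)}{(2u+\gamma-1)(2u+\gamma)}.
\]
The last fraction is $\chi_{-a}/\chi_a$ if we set $\al=(\gamma+1)/2$.

The series $\wt\mu_0$ is determined by $\wt\mu_1$. Indeed, write $\wt\mu_0(u)=y(u)\,\wt g(u)\mu^\circ(2u)\mu^\circ(1-2u)$, where $\wt g(u)=-2u\frac{4u-3}{4u-1}$ and $y(u)$ has constant term $1$. The conditions of Theorem \ref{T:I}(b) become $y(u)y(1-u)=1$ and $y(u)=y(\frac12-u)$. Thus $y(u)y(u-\frac12)=1$, which forces $y=1$. Therefore
\[
\frac{\wt\mu_0(u)}{\wt\mu_1(u)}=-\frac{4u-3}{4u-1}\cdot\frac{\mu^\circ(1-2u)}{\mu^\circ(2u-1)}=\frac{P^\circ(2u)}{P^\circ(2u-1)}\cdot\frac{\al-u}{\al+u-1},
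\]
and we take for $P_1(u)$ the monic multiple of $P^\circ(2u-1)$.
\end{proof}

\section{Necessary conditions}\label{S:nec}

Throughout this section $N\ge5$, and $V=V(\mu)$ is finite-dimensional.

\begin{lemma}\label{L:red}
The $X(\so_{N-2},\G')^{tw}$-module $V_+$ has an irreducible submodule whose highest weight $\nu$ satisfies
\[
\wt\nu_i(u)=h(u)\,\wt\mu_i(u+\tfrac12)\qquad(i\in\I_{N-2}^+).
\]
If $q=1$, the same relation holds between $\nu^\sharp$ and $\mu^\sharp$, and $\mu_n^\sharp=\mu_n$.
\end{lemma}

\begin{proof}
By \eqref{sym}, $V_+$ is also killed by $s_{-n,j}(u)$ for $j>-n$. Let $|i|,|j|<n$. The entrywise form of \eqref{RE} (see \cite[(3.11)]{GRWI}) expresses $[s_{ij}(u),s_{nn}(v)]$ as
\[
-\frac{\delta_{ij}}{u^2-v^2}\,[s_{nn}(u),s_{nn}(v)]
\]
plus terms whose rightmost factor is $s_{bn}$ or $s_{-n,-b}$ for some $b<n$. So this commutator vanishes on
\[
V'=\{w\in V_+:s_{nn}(u)w=\mu_n(u)w\},
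\]
and $V'$ is a submodule of $V_+$. It is nonzero, as it contains the highest weight vector of $V$.

Choose an irreducible submodule $U\subset V'$, with highest weight $\nu$. Its highest weight vector is killed by every $s_{ij}(u)$ with $i<j$, and is an eigenvector of every $s_{ii}(u)$ with $i\ge0$. By Theorem \ref{T:I}(a) it is the highest weight vector of $V$. Hence $\nu_i(u)=h(u)\big(\mu_i(u+\frac12)+\frac1{2u}\mu_n(u+\frac12)\big)$, which is equivalent to the stated relation.

For $q=1$, the involution $\psi$ does not move the indices $\pm n$. So the same argument shows that the highest weight vector of $U^\psi$ is that of $V^\psi$. It lies in $V'$, whence $\mu_n^\sharp=\mu_n$.
\end{proof}

\begin{prop}\label{P:nec2}
If $q=2$, then $\mu$ has a Drinfeld tuple.
\end{prop}

\begin{proof}
Theorem \ref{T:I}(d) supplies $\al$ and $P_2,\dots,P_n$. Since $\G'=I$, Theorem \ref{T:I}(f) applies to the weight $\nu$ of Lemma \ref{L:red}. After the shift $u\mapsto u-\frac12$, it yields a monic polynomial $P_1(u)=P_1(\frac N2-u)$ with
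\[
r_1^\mu(u)=t(u)\,\frac{P_1(u+m_1)}{P_1(u)}.
\]
Here $t(u)$ is a series which does not depend on $V$, and $t=1$ for odd $N$.

To find $t$ for even $N$, let $V$ be the trivial module, so that $r_1^\mu=1$. The generating matrix of $X(\so_{N-2},I)^{tw}$ acts on $V_+=V$ as a scalar matrix $y(u)I$, and its symmetry relation says that $y(\ka-1-u)=y(u)$. As $\wt\nu_i(u)=2u\,y(u)$, the polynomial in Theorem \ref{T:I}(f) is $1$. Thus $t=1$.
\end{proof}

\begin{prop}\label{P:nec1}
If $q=1$, then $\mu$ has a Drinfeld tuple $(\al,\bP)$. Moreover, $a=\al-\frac N4$ lies in $\frac12\Z$ and $\Pi_a(u)$ divides $P_2(u)$.
\end{prop}

\begin{proof}
We first claim that, for all $n\ge1$, the weight $\mu$ has a Drinfeld tuple and
\begin{equation}\label{sharp}
\wt\mu_1^\sharp/\wt\mu_1=\chi_{-a}/\chi_a,\qquad \wt\mu_i^\sharp=\wt\mu_i\quad(2\le i\le n).
\end{equation}
For $n=1$ this is Proposition \ref{P:low}. For $n>1$, apply the inductive hypothesis to the weight $\nu$ of Lemma \ref{L:red}, and let $(\al',\bP')$ be its tuple. The series $h(u)$ cancels from every ratio involved, so we may take $\al=\al'+\frac12$ and $P_i(u)=P'_i(u-\frac12)$ for $i<n$. This leaves both $a$ and $u-\frac N4$ unchanged. The polynomial $P_n$ comes from Theorem \ref{T:I}(d), and $\wt\mu_n^\sharp=\wt\mu_n$ by Lemma \ref{L:red}. The claim follows.

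Now let $n\ge2$, and let $P_2^\sharp$ be the polynomial attached to $V^\psi$ by Theorem \ref{T:I}(d). By \eqref{sharp}, the function $\rho=P_2/P_2^\sharp$ satisfies
\[
\frac{\rho(u+1)}{\rho(u)}=\frac{\chi_a(u)}{\chi_{-a}(u)}=1+4a\,u^{-1}+O(u^{-2}).
\]
So $\deg\rho=4a$ by (P1), and this is an even integer by (P2). If $a>0$, then $\rho=\Pi_a$ by \eqref{Pi} and (P1), that is, $P_2=\Pi_aP_2^\sharp$. If $a\le0$, then $\Pi_a=1$.
\end{proof}

\section{Evaluation modules}\label{S:ev}

Let $N\ge5$. Put $J=\{i\in\I_N:|i|>k\}$ and $\Gamma=\varepsilon\G$. Thus $\Gamma$ is diagonal, with entries $1$ on $J$ and $-1$ elsewhere. Set
\[
x=1-\tfrac N4,\qquad c=\ell-\tfrac N4=\tfrac14\tr\Gamma=\varepsilon d,\qquad\text{so that}\qquad \chi_a(u)=(u+x+a)(u-c+a).
\]
The Lie algebra $\so_{2\ell}$ is spanned by elements $F_{ij}=-F_{-j,-i}$, for $i,j\in J$, which obey the same commutation relations as the matrices $\bar F_{ij}=E_{ij}-E_{-j,-i}$.

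If $\ell=1$, let $a\in\C$ and $b=a$. If $\ell>1$, let $a\in\frac12\Z$ and $b=-|a|$. Let $W(a)$ be the irreducible $\so_{2\ell}$-module generated by a vector $\eta$ with $F_{ij}\eta=0$ for $i<j$ and $F_{ii}\eta=a_i\eta$, where
\[
(a_{k+1},\dots,a_n)=(a,b,\dots,b).
\]
This module is finite-dimensional: for $\ell=1$ it is a line, and for $\ell>1$ the numbers $a-b$ and $-a-b$ are non-negative integers. We consider the following matrices with entries in $\End W(a)$:
\begin{equation}\label{K}
F=\sum_{i,j\in J}E_{ij}\ot F_{ij},\qquad K(u)=(u+x)(u\Gamma-c)+2uF+\sigma,\qquad\text{where}\quad\sigma=b(b-\ell+1).
\end{equation}

\begin{lemma}\label{L:quad}
On the block $J\times J$ we have $F^2-(\ell-1)F=\sigma$.
\end{lemma}

\begin{proof}
Let $M=F^2-(\ell-1)F-\sigma$. The span of the entries $M_{ij}$ is stable under the adjoint action. So $\sum M_{ij}W(a)$ is a submodule, and it is obtained from the vectors $M_{ij}\eta$ by applying lowering operators. It is therefore zero as soon as all $M_{ii}\eta$ vanish. From $\sum_s[F_{is},F_{sj}]=(2\ell-2)F_{ij}$ we get $M^t=M$, so it suffices to take $i>k$. For such $i$,
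\[
M_{ii}\eta=\Big(a_i^2+\sum_{j>i}(a_i-a_j)-(\ell-1)a_i-\sigma\Big)\eta=0,
\]
because $a^2=b^2$.
\end{proof}

\begin{lemma}\label{L:K}
The product $K(u)K(-u)$ is a scalar, and
\[
\Theta K(u)=\phi(u)K(\ka-u),\qquad\text{where}\quad\phi(u)=\frac{2u(u+x)}{(u-\ka)(2u-\ka)}.
\]
\end{lemma}

\begin{proof}
Put $\tau=\sigma-xc$. On the block $J$ we have $K(u)=u^2+\tau+u(2F+x-c)$, and Lemma \ref{L:quad} says that $(2F+x-c)^2=4\tau+(x+c)^2$. On the complementary block, $K(u)=\tau-u^2-(x+c)u$. On both blocks, therefore, $K(u)K(-u)=(u^2-\tau)^2-(x+c)^2u^2$.

Next, let $\Gamma_0=\Gamma-4c/N$ be the traceless part of $\Gamma$. Then
\[
K(u)=u(u+x)\,\Gamma_0+2uF+\Big(\tfrac{4c}N(u+x)(u-\tfrac N4)+\sigma\Big)I .
\]
The operation $\Theta$ multiplies $\Gamma_0$, $F$ and $I$ by $\frac{2(u-N/4)}{2u-\ka}$, $-\frac{2(u+x)}{2u-\ka}$ and $\phi(u)$, respectively. The substitution $u\mapsto\ka-u$ exchanges $u+x$ and $\frac N4-u$. So each of the three summands satisfies the required identity.
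\end{proof}

\begin{prop}\label{P:RE}
The matrix $K(u)$ satisfies the reflection equation.
\end{prop}

\begin{proof}
Fix a generic $v\in\C$ and consider the rational function
\[
D(u)=R(u-v)K_1(u)R(u+v)K_2(v)-K_2(v)R(u+v)K_1(u)R(u-v).
\]
Its only possible poles are simple ones at $u=\pm v$ and $u=\ka\pm v$.

\smallskip\noindent\emph{Step 1: $D(u)$ has no poles.} Since $P$ commutes with $R$ and exchanges $K_1$ and $K_2$, the residue at $u=v$ is zero, and the residue at $u=-v$ is
\[
-R(-2v)K_1(-v)K_1(v)P+K_2(v)K_2(-v)PR(-2v).
\]
This vanishes because $K(v)K(-v)$ is a scalar. For the other two points, recall that $A_1Q=A_2^tQ$, $QA_1=QA_2^t$ and $QA_1Q=(\tr A)Q$ for any matrix $A$. Hence the second part of Lemma \ref{L:K} can be written as
\[
R(2u-\ka)K_1(u)Q=\phi(u)K_2(\ka-u)Q,\qquad QK_1(u)R(2u-\ka)=\phi(u)QK_2(\ka-u).
\]
At $u=\ka-v$ we have $u-v=2u-\ka$, and at $u=\ka+v$ we have $u+v=2u-\ka$. The residues at these points are therefore $\phi(u)$ times
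\[
K_2(v)QK_2(v)-K_2(v)QK_2(v)\qquad\text{and}\qquad QK_2(-v)K_2(v)-K_2(v)K_2(-v)Q,
\]
respectively. Both are zero.

\smallskip\noindent\emph{Step 2: $D(u)$ is bounded at infinity.} We have $R(u\pm v)=I-\Omega u^{-1}+O(u^{-2})$, where $\Omega=P-Q=\sum E_{ij}\ot\bar F_{ji}$. As $\Gamma_1$ commutes with $K_2(v)$,
\[
D(u)=u\,\big[\,2F_1-\Omega\Gamma_1-\Gamma_1\Omega,\ K_2(v)\,\big]+O(1).
\]
The first argument of the commutator is
\[
2\sum_{i,j\in J}E_{ij}\ot(F_{ij}-\bar F_{ji})+2\sum_{i,j\notin J}E_{ij}\ot\bar F_{ji},
\]
where $F_{ij}$ acts on $W(a)$ and $\bar F_{ji}$ on the second copy of $\C^N$. For $i,j\in J$, the operator $F_{ij}-\bar F_{ji}$ commutes with $\Gamma$ and with the invariant tensor $F$, hence with $K(v)$. For $i,j\notin J$, the matrix $\bar F_{ji}$ commutes with $K(v)$, since $K(v)$ is block diagonal and scalar outside $J$. So the commutator is zero.

\smallskip
By Liouville's theorem, $D(u)$ is constant. Finally $D(0)=0$, because $K(0)$ and $R(v)R(-v)$ are scalars.
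\end{proof}

\begin{prop}\label{P:ev}
Let $f(u)=\varepsilon/\big((u+x)(u-d)\big)$. The assignment $S(u)\mapsto f(u)K(u)$ makes $W(a)$ an irreducible $X(\so_N,\G)^{tw}$-module. Its Drinfeld tuple is
\[
\big(\tfrac N4+a,\,(1,\dots,1)\big)\quad\text{if } q=2,\qquad\qquad\big(\tfrac N4+a,\,(1,\Pi_a(u),1,\dots,1)\big)\quad\text{if } q=1.
\]
\end{prop}

\begin{proof}
The matrix $f(u)K(u)=\G+O(u^{-1})$ satisfies \eqref{RE} by Proposition \ref{P:RE}. By Lemma \ref{L:K}, it satisfies \eqref{sym} with $f(u)\phi(u)/f(\ka-u)$ in place of $p(u)$. This function does not depend on $a$. It equals $p(u)$, since for $a=0$ we have $f(u)K(u)=\G(u)$. The module is irreducible because the $F_{ij}$ can be recovered from the coefficient of $u^{-1}$.

The vector $\eta$ is a highest weight vector. By \eqref{K}, its weight $\omega$ is given by
\[
\frac{\omega_i(u)}{f(u)}=\begin{cases}\chi_b(u)+2u(a_i-b)&\text{if } i>k,\\ -(u+x+b)(u+c-b)&\text{if } i\le k.\end{cases}
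\]
Using $a^2=b^2$, we obtain
\[
\frac{\wt\omega_i(u)}{2uf(u)}=\begin{cases}\chi_{a_i}(u)&\text{if } i>k,\\ (u+x+a)(\tfrac N4+a-u)&\text{if } i\le k.\end{cases}
\]
So $r^\omega_{k+1}=(\al-u)/(\al+u-\ell)$ with $\al=\frac N4+a$. When $q=1$ we have $r_2^\omega=\chi_a/\chi_{-|a|}$, which is the ratio \eqref{Pi}. All the other ratios are $1$. For $r_1^\omega$ with $N$ even, this holds because
\[
\frac{\wt\omega_1(u)}{\wt g(u)}=\frac{\wt\omega_2(u)}{\wt g(u)}=\frac{(u+x+a)(\frac N4+a-u)}{(u+x)(\frac N4-u)}
\]
is invariant under $u\mapsto\ka-u$.
\end{proof}

\begin{rmk}
The construction does not use the assumption $\ell\in\{1,n\}$, so it applies to every pair $(\so_N,\so_{N-2\ell}\oplus\so_{2\ell})$ of type BI or DI(a) with $N\ge5$. For $a=-\frac12$ it gives the spinor-type modules discussed at the end of the introduction to \cite{GRWII}; compare \cite[Section 6]{PPV}.
\end{rmk}

\section{Classification of finite-dimensional irreducible representations}\label{S:main}

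\subsection{The pairs \texorpdfstring{$(\so_N,\so_{N-2}\oplus\so_2)$}{(soN, soN-2 + so2)}}

\begin{thrm}\label{T:q=2}
Let $q=2$ and $N\ge5$, and let $\mu$ be admissible. Put $j=2n+1-N$. The module $V(\mu)$ is finite-dimensional if and only if there exist a symmetric tuple $\bP$ and a scalar $\al$ with $P_n(\al)\ne0$ such that
\begin{gather*}
\frac{\wt\mu_{i-1}(u)}{\wt\mu_i(u)}=\frac{P_i(u+1)}{P_i(u)}\left(\frac{\al-u}{\al+u-1}\right)^{\delta_{in}}\qquad(2\le i\le n),\\
\frac{\wt\mu_j(\ka-u)}{\wt\mu_{j+1}(u)}=\frac{\ka-u}u\left(\frac{u+1-N/4}{u-N/4}\right)^2\frac{P_1(u+2^{j-1})}{P_1(u)}.
\end{gather*}
The pair $(\al,\bP)$ is then unique.
\end{thrm}

\begin{proof}
The factor in front of $P_1(u+2^{j-1})/P_1(u)$ is $\wt g(\ka-u)/\wt g(u)$. Taking into account Theorem \ref{T:I}(b) when $N$ is odd, the conditions say exactly that $(\al,\bP)$ is a Drinfeld tuple of $\mu$. Necessity is thus Proposition \ref{P:nec2}, and uniqueness is part of Lemma \ref{L:unique}.

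Conversely, let $L(\la)$ be attached to $\bP$ by Lemma \ref{L:tensor}. By Proposition \ref{P:ev}, the finite-dimensional module $L(\la)\ot W(\al-\frac N4)$ contains a highest weight vector whose weight $\nu$ has Drinfeld tuple $(\al,\bP)$. Hence $V(\nu)$ is finite-dimensional, and $V(\mu)$ is a rescaling of it by Lemma \ref{L:unique}.
\end{proof}

\subsection{The pairs \texorpdfstring{$(\so_{2n+1},\so_{2n})$}{(so2n+1, so2n)}}

\begin{thrm}\label{T:q=1}
Let $q=1$ and $N=2n+1\ge5$, and let $\mu$ be admissible. The module $V(\mu)$ is finite-dimensional if and only if there exist a symmetric tuple $\bP$ and a scalar $\al\in\frac N4+\frac12\Z$ with $P_1(\al)\ne0$ such that
\[
\frac{\wt\mu_{i-1}(u)}{\wt\mu_i(u)}=\frac{P_i(u+1-\frac12\delta_{i1})}{P_i(u)}\left(\frac{\al-u}{\al+u-n}\right)^{\delta_{i1}}\qquad(1\le i\le n)
\]
and $P_2(z)=0$ for every $z\in\al+\frac12\Z$ with $\frac N2-\al\le z<\al$. The pair $(\al,\bP)$ is then unique.
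\end{thrm}

\begin{proof}
Put $a=\al-\frac N4$. The points $z$ are the roots of $\Pi_a(u)$, all of which are simple, so the last condition says that $\Pi_a$ divides $P_2$. Necessity is thus Proposition \ref{P:nec1}, and uniqueness is part of Lemma \ref{L:unique}.

Conversely, the tuple $(P_1,P_2/\Pi_a,P_3,\dots,P_n)$ is symmetric. Let $L(\la)$ be attached to it by Lemma \ref{L:tensor}. By Proposition \ref{P:ev}, the finite-dimensional module $L(\la)\ot W(a)$ contains a highest weight vector whose weight has Drinfeld tuple $(\al,\bP)$. We conclude by Lemma \ref{L:unique}, as before.
\end{proof}

Recall from \cite[Proposition 3.1]{GR} that $S(u)S(-u)=w(u)I$ for an even central series $w(u)$. The twisted Yangian $Y(\so_N,\G)^{tw}$ is the quotient of $X(\so_N,\G)^{tw}$ by the relation $w(u)=1$.

\begin{crl}
For each of the two families of pairs, the finite-dimensional irreducible $Y(\so_N,\G)^{tw}$-modules are parametrized by the tuples $(\al,\bP)$ allowed in the corresponding theorem. Each of them is a rescaling of a subquotient of a module $L(\la)\ot W(\al-\frac N4)$.
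\end{crl}

\begin{proof}
The proofs above realize every allowed tuple in such a tensor product, and by Lemma \ref{L:unique} the irreducible modules with a given tuple form one orbit under rescaling. On an irreducible module $w(u)$ is a scalar series, and rescaling by $y(u)$ multiplies it by $y(u)y(u+\ka)$. The equation $y(u)y(u+\ka)=w(u)^{-1}$ has exactly one solution with constant term $1$. Since $w(u)$ is even, $y(\ka-u)$ is also a solution, so $y(\ka-u)=y(u)$. Hence each orbit contains exactly one module on which $w(u)=1$.
\end{proof}

\end{document}
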